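# A short proof that uniform halting of Fractran is Π⁰₂-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Endrullis, Grabmayer and Hendriks proved that it is Π⁰₂-complete to decide whether a Fractran program halts on every positive integer. Their proof rests on Herman's theorem about Turing machines started in arbitrary configurations. We give a direct proof that assumes only the universality of correctly initialised register machines. It adds three primes to Conway's encoding, and its verification consists of one calculation and one descent.

## 1. Introduction

A *Fractran program* [4] is a finite list of positive fractions. One step multiplies the current positive integer by the first fraction in the list that gives an integer. If there is no such fraction, the program halts.

**Theorem** (Endrullis, Grabmayer and Hendriks [5, Theorem 2.2]). *The set of Fractran programs that halt on every positive integer is Π⁰₂-complete under many-one reductions.*

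### Previous proofs

Conway [3, 4] showed how to simulate register machines by fractions. This does not prove the theorem. Most integers do not encode a reachable configuration, and the simulation may run forever on them. The proofs I know deal with this in two stages. They first establish hardness of halting *from all configurations* for some machine model, and then translate that model into arithmetic.

- Kurtz and Simon [9] proved the weaker statement that the generalised Collatz problem is Π⁰₂-complete. They convert a register machine into a second one that halts from every configuration exactly when the first is total, and then encode the second machine. See Ben-Amram [1] for extensions.
- The proof in [5] cites Herman's corresponding theorem for Turing machines [7] and passes to a binary alphabet. It then simulates the tape with seventeen schemes of fractions and nine auxiliary primes. A simulation lemma is followed by a case analysis of malformed inputs.

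The shortest route I can assemble from this literature combines the Kurtz–Simon machine, Conway's encoding, and the fractions of [5] that remove surplus state primes. The main work on that route is constructing the second machine and analysing it from arbitrary configurations.

### What is new

The proof below has no such first stage. It uses eight schemes of fractions, three of which are Conway's multiplied by a clock factor, and three auxiliary primes. Two observations make this possible.

1. **Reduce from recurrence.** We ask whether one fixed computation visits a label *h* infinitely often. In round *n*, our program recomputes the first *n* steps and loses a "life" if the computation is then at *h*. The restart mechanism therefore has no input to save or restore.
2. **Let the order of the fractions control the restart.** Erasing, rewinding and restarting need no control states, so there are no corrupt control states to analyse. One descent covers every starting integer, well-formed or not.

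As a by-product, the reduction changes only the numerator of the last fraction of a fixed program.

Several ingredients are borrowed. Restarting a simulation with a growing clock is a known method for mortality problems [2, 9]. Clocked fractions followed by clean-up fractions appear in [6], where a single pass gives a Π⁰₁-hardness result. The removal of self-jumps is as in [10].

## 2. The proof

The statement "for every $N$ there is a $k$ such that the program halts on $N$ within $k$ steps" is Π⁰₂, so only hardness needs proof. Fix any Π⁰₂ set and write it as

$$A=\{e : (e,x)\in W \text{ for all } x\in\mathbb N\},$$

where $W\subseteq\mathbb N^2$ is computably enumerable.

### The machine

A *register machine* has finitely many registers, holding natural numbers, and finitely many labels. The instruction at a label $q$ has one of two forms:

- *Increment:* add 1 to register $r$ and go to $q'$.
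- *Test:* if register $r$ is positive, subtract 1 from it and go to $q'$; otherwise go to $q''$.

The only result we use is the textbook universality of these machines.

**Fact** (Minsky [11, Chapter 11]). *There is a register machine with a start label $q_0$ and a single halting label $h$ such that, started at $q_0$ with registers $(e,x,0,\dots,0)$, it reaches $h$ if and only if $(e,x)\in W$. In that case the registers are again $(e,x,0,\dots,0)$.*

The last sentence is the usual convention: work on copies of the inputs, and empty the work registers before halting. Nothing is assumed about other starting configurations.

Give $h$ the instruction "add 1 to the second register and go to $q_0$". Now every label has an instruction, so the machine never stops. Started at $q_0$ with registers $(e,0,\dots,0)$, it checks $(e,0),(e,1),\dots$ in turn and visits $h$ after each success. Hence

$$e\in A\iff\text{this computation visits } h \text{ infinitely often.}\tag{$*$}$$

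We may assume that no instruction jumps to its own label. Indeed, route any such jump through a new label that tests a new, always empty register and jumps back in either case.

### The program

Identify the labels and registers with distinct primes, called the *machine primes*. Encode the configuration with label $q$ and register contents $x_1,\dots,x_k$ as $q\,r_1^{x_1}\cdots r_k^{x_k}$. Let

$$c_0=q_0r_1^{\,e},\quad c_1,\quad c_2,\quad\dots$$

encode the computation in $(*)$. Take three further primes: $t$ (time left), $u$ (time used) and $v$ (lives). The program $P_e$ consists of the following four groups, in this order.

**(1) Simulate.** For each increment instruction, the fraction

$$\frac{q'\,r\,u}{q\,t},$$

and for each test instruction, the two fractions

$$\frac{q'\,u}{q\,r\,t},\quad\frac{q''\,u}{q\,t}\qquad\text{in this order.}$$

**(2) Erase.** The fractions

$$\frac1r\ \text{ for each register } r,\qquad\frac1h,\qquad\frac vq\ \text{ for each label } q\ne h.$$

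**(3) Rewind.** The fraction $\dfrac tu$.

**(4) Restart.** The fraction $\dfrac{c_0\,t}{v}$.

Clearly $P_e$ is computable from $e$. Since there are no self-jumps, every fraction is in lowest terms, so it gives an integer exactly when its denominator divides the current number. In particular:

> If a machine prime divides the current number, the next step is from group (1) or (2). Otherwise no fraction of these two groups applies.

Prime factors that do not occur in $P_e$ never change and never affect a step, so we ignore them.

### Verification

**Lemma 1.** *From every positive integer, $P_e$ reaches a number of the form $t^nv^m$ with $n,m\ge0$.*

*Proof.* As long as a machine prime is present, the steps are from groups (1) and (2). A step from (1) lowers the exponent of $t$. A step from (2) keeps that exponent and lowers the number of machine prime factors, counted with multiplicity. This pair of natural numbers cannot decrease lexicographically forever, so we reach a number $t^au^bv^m$. Then $b$ steps of (3) give $t^{a+b}v^m$. ∎

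**Lemma 2.** *Let $n\ge0$ and $m\ge1$. Then $P_e$ leads from $t^nv^m$ to $t^{n+1}v^{m'}$, where $m'=m-1$ if the label of $c_{n+1}$ is $h$, and $m'=m$ otherwise.*

*Proof.* The run is

$$t^nv^m\ \xrightarrow{(4)}\ c_0\,t^{n+1}v^{m-1}\ \xrightarrow{(1)}\ c_{n+1}\,u^{n+1}v^{m-1}\ \xrightarrow{(2)}\ u^{n+1}v^{m'}\ \xrightarrow{(3)}\ t^{n+1}v^{m'},$$

where each arrow stands for one or more steps from the indicated group. At first only (4) applies. Then, while a factor $t$ remains, the first applicable fraction executes the instruction at the current label: it replaces $c_i$ by $c_{i+1}$, and one $t$ by $u$. When $t$ is exhausted, group (2) erases $c_{n+1}$. This number contains exactly one label, which gives back one factor $v$ unless it is $h$. With no machine prime left, (3) turns every $u$ into $t$. ∎

**Proof of the theorem.** No fraction applies to $t^n$. So, by Lemma 2, $P_e$ halts on $t^nv^m$ if and only if at least $m$ terms of the sequence $c_{n+1},c_{n+2},\dots$ have label $h$. By Lemma 1, $P_e$ halts on every positive integer if and only if this holds for all $n$ and $m$. That says exactly that the computation visits $h$ infinitely often, which by $(*)$ is equivalent to $e\in A$. ∎

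**Example.** Take two labels $h=2$ and $q=3$, each of which increments the register $r=5$ and jumps to the other. With $c_0=2$ and $(t,u,v)=(7,11,13)$, the four groups are

$$\frac{165}{14},\ \frac{110}{21};\qquad\frac15,\ \frac12,\ \frac{13}3;\qquad\frac7{11};\qquad\frac{14}{13}.$$

The run from $v=13$ is

$$\mathbf{13},\ 14,\ 165,\ 33,\ 143,\ \mathbf{91},\ 98,\ 1155,\ 6050,\ 1210,\ 242,\ 121,\ 77,\ \mathbf{49}.$$

The first round stops at $q$ and keeps its life, giving $91=tv$. The second stops at $h$ and loses it, so the program halts at $49=t^2$.

## 3. Consequences

The proof is complete. This section recovers the results that usually accompany the theorem, by known translations for which I claim no novelty. Take $A$ to be Π⁰₂-complete. Let $f$ be the partial one-step function of $P_e$, and let $d$ be the least common multiple of its denominators. The fraction used at $N$ depends only on $N \bmod d$, and $d$ does not depend on $e$.

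### The generalised Collatz problem

Put $g(N)=f(N)$ where this is defined, and $g(N)=1$ elsewhere. Then $g$ is affine on each residue class modulo $d$. Since $f(1)$ is undefined, the $g$-orbit of $N$ reaches 1 exactly when $P_e$ halts on $N$. So it is Π⁰₂-complete to decide whether all orbits of such a map reach 1, even for a fixed modulus. This gives the theorem of [9].

### Productivity of lazy stream specifications

We recover [5, Theorem 4.4], using the translation given there. A *lazy stream specification* has one data constant $\bullet$, the stream constructor "$:$", and the rules

$$\begin{aligned}
\mathsf{head}(x:\sigma)&\to x,\\
\mathsf{tail}(x:\sigma)&\to\sigma,\\
\mathsf{mod}_a(\sigma)&\to\mathsf{head}(\sigma):\mathsf{mod}_a(\mathsf{tail}^a(\sigma)),\\
\mathsf{zip}_k(\sigma_1,\dots,\sigma_k)&\to\mathsf{head}(\sigma_1):\mathsf{zip}_k(\sigma_2,\dots,\sigma_k,\mathsf{tail}(\sigma_1)).
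\end{aligned}$$

It has one further rule $\mathsf M\to C$, where $C$ is a stream term built from these symbols and $\mathsf M$. It is *productive* if outermost-fair rewriting of $\mathsf M$ converges to $\bullet:\bullet:\cdots$.

These rewrite systems are orthogonal, and we use three standard facts about such systems [8, 12]:

- They are confluent.
- A term that reduces to a finite normal form has no infinite outermost-fair reduction.
- Outermost-fair rewriting converges to the infinite constructor normal form when there is one.

Thus productivity means that, for every $n$, the term $\mathsf M$ reduces to a term beginning with $n$ bullets. This is a Π⁰₂ condition.

**Corollary.** *Productivity of lazy stream specifications is Π⁰₂-complete, already for those induced by Fractran programs as follows.*

*Proof.* Take the rule $\mathsf M\to\mathsf{zip}_d(T_1,\dots,T_d)$, where

$$T_j=\begin{cases}\mathsf{mod}_{d f(j)/j}\bigl(\mathsf{tail}^{f(j)-1}(\mathsf M)\bigr)&\text{if } f(j)\text{ is defined},\\ \bullet:\mathsf{mod}_d\bigl(\mathsf{tail}^{j-1}(\mathsf M)\bigr)&\text{otherwise.}\end{cases}$$

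Write $\sigma[i]$ for $\mathsf{head}(\mathsf{tail}^i(\sigma))$, and $E_N$ for $\mathsf M[N-1]$. Unfolding $\mathsf{zip}_d$ produces arbitrarily long prefixes of $\mathsf M$, whose $N$th entry is a reduct of $E_N$. By confluence, $\mathsf M$ is productive exactly when $E_N\to^*\bullet$ for all $N\ge1$.

Induction on the index gives the reductions

$$\mathsf{mod}_a(\sigma)[i]\to^+\sigma[ai],\qquad \mathsf{zip}_d(\sigma_1,\dots,\sigma_d)[di+j-1]\to^+\sigma_j[i]\quad(1\le j\le d),$$

each ending with a step at the root. So for $N=di+j$ with $1\le j\le d$, we have $E_N\to^+T_j[i]$. There are two cases.

- If $f(N)$ is defined, then $f(N)=(df(j)/j)\,i+f(j)$, so $E_N\to^+E_{f(N)}$.
- If $f(N)$ is undefined, then $E_N\to^+\bullet$ for $i=0$, and $E_N\to^+E_{N-d}$ for $i>0$. By induction on $i$, $E_N\to^+\bullet$.

Hence $E_N\to^*\bullet$ if $P_e$ halts on $N$. Otherwise $E_N$ has a reduction with infinitely many root steps. Such a reduction is outermost-fair, so $E_N$ does not reduce to $\bullet$. Therefore $\mathsf M$ is productive exactly when $P_e$ halts on all positive integers, that is, when $e\in A$. ∎
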